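\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\X}{\mathbb{R}^d}
\newcommand{\ka}{\varkappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{Front propagation for monostable equations with nonlocal diffusion:\\ arbitrary kernels and the exact accelerated front}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the solution $u$ of a monostable equation with nonlocal diffusion in $\X$ with the solution $w$ of its linearization at zero. With no assumption on the tails of the kernel or of the initial condition, the front of $u$ lags behind that of $w$ by at most a logarithmic time. Under a locality condition on the reaction it lies, up to a bounded time shift, between the places where the local average of $w$ equals $1$ and $t$. Both ends of this window are optimal. For regular heavy-tailed kernels, from polynomial to almost exponential, and compactly supported data, we prove that $u-\Phi(C_*w/t)\to0$ uniformly in space, with an explicit profile $\Phi$ and constant $C_*$. This replaces the error $\eps t$ in the theorem of Finkelshtein, Kondratiev and Tkachov by $O(\log t)$ in general, and by $o(1)$ in the latter case.
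\end{abstract}

\section{Introduction}

\subsection{Object of study}

We consider the problem
\begin{equation}\label{eq}
\partial_tu=\ka\,a*u-mu-u\,Gu,\qquad u(\cdot,0)=u_0,
\end{equation}
in $L^\infty(\X)$, $d\ge1$. Here $a$ is a bounded probability density, $\ka>m>0$, and $\beta:=\ka-m$. The competition term $G$ is such that $0$ and a constant $\theta>0$ are equilibria, and $0\le u_0\le\theta$. The basic example is the logistic term $Gu=\beta u/\theta$. The linearized problem has the solution
\begin{equation}\label{lin}
w(\cdot,t)=P_tu_0,\qquad P_tv:=e^{-mt}\sum_{k\ge0}\frac{(\ka t)^k}{k!}\,a^{*k}*v .
\end{equation}
We write $B_R(x)$ for balls, $B_R=B_R(0)$, $\chi=\1_{B_1}$ and $\bar w=\chi*w$.

Finkelshtein, Kondratiev and Tkachov \cite[Theorem 2.9]{FKT} assume that $a$ or $u_0$ is controlled by heavy-tailed radial profiles with equivalent logarithms. From these profiles they build a function $c(x)$ and prove that the passage from $0$ to $\theta$ at a distant point $x$ occurs within the time interval
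\begin{equation}\label{old}
(1\pm\eps)\,\beta^{-1}\log\bigl(1/c(x)\bigr).
\end{equation}
Our aim is to remove the hypotheses on the tails and to find the true size of the error.

\subsection{Description of results}

In the logistic case our results read as follows.

\begin{theorem}\label{t:intro}
Let $Gu=\beta u/\theta$, and let $a$ be even and bounded away from zero near the origin.
\begin{enumerate}
\item There are $c,t_0>0$ such that, for every $0\le u_0\le\theta$ and $t\ge1$,
\[
u(\cdot,t)\le w(\cdot,t),\qquad u(\cdot,t+t_0)\ge c\min\{1,\bar w(\cdot,t)/t\}.
\]
\item Let $a$ be bounded away from zero on compact sets and asymptotically proportional to one of
\begin{equation}\label{list}
|x|^{-d-\alpha},\qquad e^{-(\log|x|)^{1+\alpha}},\qquad e^{-|x|^\gamma},\qquad e^{-|x|/(\log|x|)^\alpha},
\end{equation}
where $\alpha>0$, $0<\gamma<1$. Let $u_0\not\equiv0$ be continuous and compactly supported. Then, for some $C_*>0$,
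\[
\lim_{t\to\infty}\sup_{x\in\X}\Bigl|u(x,t)-\frac{\theta\,C_*w(x,t)}{\theta t+C_*w(x,t)}\Bigr|=0 .
\]
\end{enumerate}
\end{theorem}

Item 2 shows that the factor $1/t$ in item 1 cannot be improved. It also leads to explicit formulas for the level sets (Corollary \ref{c:ex}). For $a(x)=Ae^{-|x|^\gamma}$, the central time in \eqref{old} is correct up to a bounded error if and only if $\gamma\le2/3$; otherwise it is late by a quantity of order $|x|^{3\gamma-2}$. This is why we describe the front through $w$ rather than through $a$.

It is natural to conjecture that, for compactly supported data, the front is located at $w\asymp t$ for every kernel. We prove that it is never behind this position, and we disprove the other half (Proposition \ref{p:counter}). For general data we do not determine where the front sits inside the optimal window.

\subsection{Overview of literature}

Acceleration for \eqref{eq} with $d=1$ was proved by Garnier \cite{Gar}. The leading order of the position was found in \cite{BGHP,FT2} for $d=1$ and in \cite{FKT} for all $d$. The comparison functions of Bouin, Garnier, Henderson and Patout \cite{BGHP} already have a logistic shape.

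The most precise result known to us is due to Hu \cite{Hu}. For $d=1$, local reactions (somewhat less regular than ours), compactly supported data and even kernels comparable to a power, it locates the level sets up to a bounded time shift. It also identifies the coefficient of the spatial tail at fixed times, whose limit is the constant $K$ of Corollary \ref{c:ex}. For the fractional Laplacian see \cite{CR,RT}. The threshold $\gamma=2/3$ and the corresponding correction were discovered by Dyszewski, Gantert and H\"ofelsauer \cite{DGH} for the maximum of a one-dimensional branching random walk.

For light tails the logarithmic delay goes back to Bramson \cite{Br}. In the nonlocal case its coefficient is $3/(2\lambda_*)$ for the nonlinear equation \cite{Gr} and $1/(2\lambda_*)$ for the linear one \cite{Bou}, where $\lambda_*$ is the critical decay rate. The difference again corresponds to $w\asymp t$. Thus item 1 above extends the lower half of Bramson's estimate to arbitrary kernels and data.

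Two classical ideas are used below. Rotating a path to gain a factor $1/n$ is the idea of the cycle lemma \cite{DM}; see \cite{AR} for its use in branching random walks. Our Lemma \ref{l:cycle} is a version that needs no additive functional of the path. The second idea is the principle of a single big jump \cite{FKZ}.

Section \ref{s:2} contains the general statements and Section \ref{s:3} outlines the argument. Tools are collected in Section \ref{s:4}, and the proofs are in Section \ref{s:5}. The Appendix deals with examples.

\section{Assumptions and general results}\label{s:2}

\subsection{Further assumptions}

Let $E_\theta=\{v\in L^\infty(\X):0\le v\le\theta\}$, with the norm $\|\cdot\|$ of $L^\infty$. We assume, with some $l,\rho>0$:
\begin{itemize}
\item[(A1)] $0=G0\le Gv\le G\theta=\beta$ for $v\in E_\theta$;
\item[(A2)] $G$ commutes with translations, and $\|Gv-Gv'\|\le l\|v-v'\|$ on $E_\theta$;
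\item[(A3)] the map $v\mapsto\ka a*v-vGv+lv$ preserves order on $E_\theta$;
\item[(A4)] $a\ge\rho$ on $B_\rho$.
\end{itemize}
Under (A1)--(A3), equation \eqref{eq} generates an order-preserving semiflow $S_t$ on $E_\theta$; see \cite{FT1} and \cite[Theorem 2.1]{FKT}. It commutes with translations and preserves uniform continuity. Our last standing assumption is the hair-trigger effect:
\begin{itemize}
\item[(A5)] $S_t(\eta\chi)\to\theta$ locally uniformly as $t\to\infty$, for each $\eta\in(0,\theta]$.
\end{itemize}
All five hold in the translation invariant setting of \cite{FKT}; for (A5) see \cite{FT1} and \cite[Theorem 2.3]{FKT}. In particular, they hold in Theorem \ref{t:intro}.

For the sharpest statements we use a pointwise form of the Lipschitz condition:
\begin{itemize}
\item[(L)] $|Gv-Gv'|\le l\,(|v-v'|+a*|v-v'|)$ on $E_\theta$.
\end{itemize}
It is satisfied by all the local and nonlocal reactions of \cite[Theorem 1.1]{FKT}, because there $f(r)/r$ is Lipschitz and the competition kernel is bounded by a multiple of $a$.

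\subsection{General results}

For $u_0\ne0$ define the two linear arrival times
\[
T_-(x)=\inf\{t\ge1:\bar w(x,t)\ge1\},\qquad T_+(x)=\inf\{t\ge1:\bar w(x,t)\ge t\}.
\]
By \eqref{grow} below they are finite, and $0\le T_+-T_-\le C\log T_-+C$.

\begin{theorem}\label{t:main}
Assume (A1)--(A5) and let $\eps,R>0$. There is $C$ such that, for all $u_0\in E_\theta\setminus\{0\}$ and $x\in\X$, the following hold a.e.\ on $B_R(x)$:
\begin{enumerate}
\item $u(\cdot,t)\le\eps$ if $C\le t\le T_-(x)-C$;
\item $u(\cdot,t)\ge\theta-\eps$ if $t\ge T_-(x)+C\log T_-(x)+C$;
\item under (L), $u(\cdot,t)\ge\theta-\eps$ if $t\ge T_+(x)+C$.
\end{enumerate}
Moreover, under (L) there are $c,t_0>0$ independent of $u_0$ such that
\begin{equation}\label{point}
u(\cdot,t+t_0)\ge c\min\{1,\bar w(\cdot,t)/t\},\qquad t\ge1 .
\end{equation}
\end{theorem}

No symmetry, regularity or decay is required of the tails of $a$ and $u_0$. In particular, items 1 and 2 cover all four cases of \cite[Theorem 2.9]{FKT}. Small constant data $u_0$ show that item 1 is sharp.

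We now describe the regular heavy tails. Put $q=\log(e\sup a/a)\ge1$ and $a_r=a\1_{\{q\ge r\}}$.
\begin{itemize}
\item[(H1)] For each $R$, $\inf_{B_R}a>0$, and $a(x+y)/a(x)\to1$ as $|x|\to\infty$, uniformly in $|y|\le R$.
\item[(H2)] For each $k$ there is $C_k$ such that $a_r*a_r\le C_kr^{-k}a$ for all $r\ge1$.
\end{itemize}
Condition (H2) is a quantitative form of subexponentiality. Lemma \ref{l:ker} checks it for the kernels \eqref{list} and their anisotropic variants.

By (A2) and (A5), $Gr\le lr$ and $Gr<\beta$ for constants $r\in(0,\theta)$. Hence there is a unique increasing function $\Phi$, with $\Phi(z)\sim z$ at $0$ and $\Phi(\infty)=\theta$, such that $U(t)=\Phi(e^{\beta t})$ solves $U'=U(\beta-GU)$. In the logistic case $\Phi(z)=\theta z/(\theta+z)$.

\begin{theorem}\label{t:prof}
Assume (A1)--(A5), (L), (H1) and (H2). Let $u_0\in E_\theta\setminus\{0\}$ be continuous and compactly supported. Then
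\[
C_*:=\frac1{\|u_0\|_{L^1}}\int_0^\infty e^{-\beta s}\|u(\cdot,s)\|_{L^1}\,ds<\infty,
\]
and
\[
\lim_{t\to\infty}\sup_{x\in\X}\bigl|u(x,t)-\Phi\bigl(C_*w(x,t)/t\bigr)\bigr|=0 .
\]
\end{theorem}

Theorem \ref{t:intro} follows from these two theorems and Lemma \ref{l:ker}.

\begin{corollary}\label{c:ex}
In Theorem \ref{t:prof}, put $K=\ka C_*\|u_0\|_{L^1}$ and fix $\lambda\in(0,\theta)$. As $t\to\infty$, uniformly on the level set $\{x:u(x,t)=\lambda\}$:
\begin{enumerate}
\item if $a(x)\sim A(x/|x|)\,|x|^{-d-\alpha}$ with $\alpha>0$ and $A>0$ continuous, then $Ke^{\beta t}a(x)\to\Phi^{-1}(\lambda)$;
\item if $a(x)=Ae^{-|x|^\gamma}$ with $0<\gamma<1$, and $m_2=\int y_1^2a(y)\,dy$, then
\[
\beta t=|x|^\gamma-\Bigl(\frac{\ka m_2\gamma^2}{2\beta}+o(1)\Bigr)|x|^{3\gamma-2}+\log\frac{\Phi^{-1}(\lambda)}{KA}+o(1).
\]
\end{enumerate}
\end{corollary}

For irregular kernels the front can be near the other end of the window.

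\begin{proposition}\label{p:counter}
Let $Gu=\beta u/\theta$, and let $\omega$ be any function with $\omega(t)\to\infty$ as $t\to\infty$. There is a smooth positive radial kernel with the following property. For each $u_0$ as in Theorem \ref{t:prof} there are $x_j\in\X$ and $t_j\to\infty$ with $u(x_j,t_j)\ge\theta/2$ and $w(x_j,t_j)\le\omega(t_j)$.
\end{proposition}

\section{Scheme of the proof}\label{s:3}

\subsection{Lower estimates}

The model problem is the recursion $W_{n+1}=\min\{1,\mu*W_n\}$, where $\mu$ is an arbitrary finite measure. Rotating paths, we show that $W_n\ge\min\{1,\mu^{*n}*W_0/n\}$. Applied at amplitude $1/n$, where the competition is harmless, this gives item 2 of Theorem \ref{t:main}.

For item 3 we must work at a fixed amplitude and bound the total loss due to competition. So we count the visits that a path makes to points lying $h$ time steps ahead of the front. Since $P_t$ is almost log-convex in $t$, the count at distance $h$ is bounded by a power of $h$ times the square root of the count at distance $2h+1$. The counts therefore grow at most polynomially, whereas the loss per visit decays exponentially in $h$.

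\subsection{Upper estimates and the profile}

Item 1 follows from $u\le w$. For Theorem \ref{t:prof} we write $u/w$ as the survival probability of a random walk bridge killed at the rate $Gu$. Near the front the bridge makes exactly one big jump, at a time uniformly distributed in $[0,t]$. Until then it stays in the invaded region. It thus survives only if the jump occurs at a time of order one, and this produces the factor $C_*/t$.

\section{Technical tools}\label{s:4}

From now on (A1)--(A5) hold, and $c,C$ denote positive constants that may change from line to line.

\subsection{The linear semigroup}

Since $0\le Gv\le\min\{\beta,l\|v\|\}$, for $v\in E_\theta$ we have
\begin{equation}\label{sand}
\max\Bigl\{e^{-\beta t},\,e^{-l\int_0^t\|P_sv\|ds}\Bigr\}P_tv\le S_tv\le P_tv .
\end{equation}
By (A4), $a^{*k}$ is bounded below on $B_R$ for some $k$. Hence
\begin{equation}\label{smooth}
P_1v\ge c_R\,(v+a*v+\1_{B_R}*v),\qquad v\ge0 .
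\end{equation}
Next, $P_t\chi\ge\eta^{-1}S_t(\eta\chi)$ with $\eta$ arbitrarily small. So (A5) and iteration give, for any $M,R>0$,
\begin{equation}\label{grow}
P_t\chi\ge M\1_{B_R}\ \text{ for all large }t,\qquad P_t\chi\ge ce^{ct}\chi\ \text{ for }t\ge0 .
\end{equation}
Finally, \eqref{sand}, \eqref{smooth} and (A5) show that
\begin{equation}\label{hair}
\int_{B_1(x)}u(y,t)\,dy\ge\eta\ \Longrightarrow\ u(\cdot,t+s)\ge\theta-\eps\ \text{ on }B_R(x)\ \text{ for }s\ge C(\eta,\eps,R).
\end{equation}

\begin{lemma}\label{l:conv}
Let $0\le f,g\le1$, $\tau\ge1$ and $Q=P_\tau$. Then:
\begin{itemize}
\item[(a)] $P_{t+s}f\le e^{Cs}P_tf+1$ for $t\ge1$ and $0\le s\le t$;
\item[(b)] $Q^2f\le C_\tau(Qf)^{3/4}$;
\item[(c)] $(Q^L\sqrt{fg})^2\le e^{m\tau}\,Q^{L-h}f\cdot Q^{L+h+1}g$ for integers $h\ge1$ and $L\ge h(h+1)$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the series \eqref{lin}. In (a), the terms with $k\le4e\ka t$ are multiplied by at most $(1+s/t)^k\le e^{4e\ka s}$ when $t$ becomes $t+s$. Each of the other terms is at most $(2\ka t)^k/k!\le2^{-k}$. Part (b) is H\"older's inequality with $2\tau=\tau^{3/4}(16\tau)^{1/4}$. Part (c) is the Cauchy--Schwarz inequality with $L^2\le(L-h)(L+h+1)$.
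\end{proof}

\subsection{A cycle lemma}

\begin{lemma}\label{l:cycle}
Let $\mu$ be a finite positive measure on $\X$ and $n\ge1$. Let $W_0,\dots,W_n:\X\to[0,1]$ be Borel functions with $W_{k+1}\ge\min\{1,\mu*W_k\}$. If $W_n(x)<1$, then
\[
(\mu^{*n}*W_0)(x)\le nW_n(x).
\]
\end{lemma}

\begin{proof}
For a word $\pi=y_1\dots y_k$ with letters in $\X$ and length $|\pi|=k\le n$, put $U(\pi)=W_{n-k}(x-y_1-\dots-y_k)$. Call $\pi$ \emph{alive} if $U<1$ on all its prefixes, including $\pi$ itself. The empty word is alive. If $\pi$ is alive and $|\pi|<n$, then
\begin{equation}\label{super}
\int U(\pi y)\,\mu(dy)\le U(\pi).
\end{equation}

Let $s(\pi)$ be the longest alive suffix of $\pi$. We claim that $U(s(\pi y))\le U(s(\pi)y)$. Indeed, if $s(\pi)y$ is alive, it equals $s(\pi y)$. Otherwise $U(s(\pi)y)=1$. For words of length $n$ define $\Theta(\pi y)=U(s(\pi)y)$. The claim and $n$ applications of \eqref{super} give
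\begin{equation}\label{theta}
\int\Theta\,d\mu^{\otimes n}\le W_n(x).
\end{equation}

Now fix a word $\omega$ of length $n$. Among the alive prefixes of length at most $n-1$ of all its rotations, choose a longest one, $\pi$. Let $y$ be the letter that follows it. Let $\omega'y$ be the rotation of $\omega$ ending with $\pi y$. By maximality $s(\omega')=\pi$, so $\Theta(\omega'y)=U(\pi y)$. If $|\pi|=n-1$, then $U(\pi y)=U(\omega)$. If $|\pi|<n-1$, then $\pi y$ is not alive, so $U(\pi y)=1\ge U(\omega)$.

In both cases $U(\omega)$ is at most the sum of $\Theta$ over the $n$ rotations of $\omega$. Integrate this against the rotation invariant measure $\mu^{\otimes n}$ and use \eqref{theta}.
\end{proof}

\section{Proofs}\label{s:5}

\subsection{Proof of the upper estimate}

We prove item 1 of Theorem \ref{t:main}. By \eqref{eq},
\[
u(\cdot,t)\le\theta e^{-mt}+\ka\int_0^te^{-m(t-s)}(a*u)(\cdot,s)\,ds .
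\]
On $B_R(x)$, for any $R'>0$,
\[
(a*u)(\cdot,s)\le\theta\int_{|y|>R'}a(y)\,dy+\|a\|\,(\1_{B_{R+R'}}*w)(x,s).
\]
Given $M$, \eqref{grow} provides $k\ge1$ with $(\1_{B_{R+R'}}*w)(x,s)\le\bar w(x,s+k)/M$. This is less than $1/M$ when $s+k<T_-(x)$. It remains to choose $R'$, then $M$, then $C$ large. \qed

\subsection{Proofs of lower estimates}

\subsubsection{A truncated recursion}

Fix $\tau\ge1$ with $P_\tau\chi\ge4\cdot\1_{B_3}$, and put $Q=P_\tau$. Then $Q$ is the convolution with a measure $\mu$ satisfying $\mu(B_2)\ge4$. For a small $\eta>0$ define
\[
Z_0=\frac{\chi*u_0}{\theta|B_1|},\qquad Z_{n+1}=\min\{1,\eta^{-1}S_\tau(\eta Z_n)\}.
\]
These functions are uniformly continuous, so the inequalities between them hold everywhere. \emph{In this subsection the constants do not depend on $u_0$, nor on $\eta$ until it is fixed.} By \eqref{sand}, \eqref{smooth} and comparison, for small $\eta$,
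\begin{equation}\label{Z1}
u(\cdot,1+n\tau)\ge\eta Z_n,\qquad\min\{1,\tfrac12QZ_n\}\le Z_{n+1}\le QZ_n .
\end{equation}
Moreover,
\begin{equation}\label{Z2}
Z_{n+1}\ge Z_n(\cdot-y)\ \text{ for }|y|\le2,\qquad Z_{n+2}\ge\min\{1,2Z_n\}.
\end{equation}
The first inequality holds for $n=0$ by the choice of $\tau$. It propagates because the recursion is monotone and translation invariant. The second follows from the first, \eqref{Z1} and $\mu(B_2)\ge4$.

\begin{lemma}\label{l:weak}
There are $C,p$ such that, for all $n\ge0$ and $L\ge1$,
\begin{gather}
Z_{n+L}\ge\frac1{2L}\min\Bigl\{1,\frac{Q^LZ_n}L\Bigr\},\label{weak}\\
Q^LZ_n\le CL^pZ_{n+L}\quad\text{on }\{Z_{n+L}<1\}.\label{poly}
\end{gather}
\end{lemma}

\begin{proof}
Let $W_0=Z_n$ and $W_{i+1}=\min\{1,QW_i\}$. By \eqref{sand}, $S_\tau v\ge e^{-C\|v\|}Qv$. Induction gives $Z_{n+i}\ge L^{-1}e^{-C\eta i/L}W_i$. For small $\eta$, \eqref{weak} now follows from Lemma \ref{l:cycle}.

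Where $Z_{n+L}<1/(2L)$, \eqref{weak} gives \eqref{poly} with $p=2$. At the other points of $\{Z_{n+L}<1\}$ it suffices to bound $Q^LZ_n$ by a power of $L$. Put $r=2\lceil\log_22L\rceil$; we may assume $L\ge2r$. By \eqref{Z2}, $Z_{n+L-r}<1/(2L)$, so $Q^{L-r}Z_n<L$ by \eqref{weak}. Lemma \ref{l:conv}(a) gives $Q^LZ_n\le e^{Cr}L+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}, item 2]
Fix a small $\eta$. By \eqref{grow}, $\bar w(x,T_-(x)+s)\ge ce^{cs}$. Hence $Q^nZ_0(x)\ge n$ for some $n\ge1$ with $n\tau\le T_-(x)+C\log T_-(x)+C$. By \eqref{weak}, $Z_n(x)\ge1/(2n)$. By \eqref{Z2}, $Z_{n'}=1$ on $B_1(x)$ for $n'=n+2\lceil\log_22n\rceil+1$. Apply \eqref{Z1} and \eqref{hair}.
\end{proof}

\subsubsection{Removing the extra factor}

\begin{proposition}\label{p:sharp}
Assume (L). If $\eta$ is small enough, then $Z_N\ge\frac12\min\{1,Q^NZ_0/N\}$ for all $N\ge1$.
\end{proposition}

\begin{proof}
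Fix $N$ and a point $x$ with $Z_N(x)<1/2$. For a measure $\Gamma$ write $\Gamma f=\int f\,d\Gamma$, and define the measure $\Gamma Q$ by $(\Gamma Q)f=\Gamma(Qf)$. Put $\Gamma_N=\delta_x$. For $0\le n<N$, let $\Gamma_n$ be the restriction of $\Gamma_{n+1}Q$ to $\{Z_n<1\}$, and let $H_n$ be the mass of $\Gamma_{n+1}Q$ on $\{Z_n=1\}$. Set
\[
I=\Gamma_0Z_0+\sum_{n<N}H_n,\qquad e_n=\Gamma_{n+1}[QZ_n-Z_{n+1}]\ge0 .
\]
Since $\Gamma_{n+1}QZ_n=\Gamma_nZ_n+H_n$, telescoping gives
\begin{equation}\label{tele}
I=Z_N(x)+\sum_{n<N}e_n,\qquad\Gamma_{n+1}Z_{n+1}\le\Gamma_{n+1}QZ_n\le I,\qquad\Gamma_0Z_0\le I .
\end{equation}
Our goal is the bound $\sum e_n\le C\eta I$.

\emph{Step 1: free and killed propagation.} We claim that, if $0\le f\le Z_n$, $M\ge1$ and $n+M\le N$, then
\begin{equation}\label{local}
\Gamma_{n+M}Q^Mf\le CM^p\Bigl(\Gamma_nf+\sum_{i=n}^{n+M-1}H_i\Bigr).
\end{equation}
For $n\le i\le n+M$ put $W_i=1$ on $\{Z_i=1\}$. On $\{Z_i<1\}$ put $W_n=f$, and $W_i=QW_{i-1}$ for $i>n$. The bracket in \eqref{local} equals $\Gamma_{n+M}W_{n+M}$. The functions $\min\{1,W_i\}$ satisfy the hypothesis of Lemma \ref{l:cycle}, so
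\begin{equation}\label{cyc}
Q^Mf\le MW_{n+M}\quad\text{on }\{W_{n+M}<1\}.
\end{equation}
At the remaining points of $\{Z_{n+M}<1\}$, \eqref{poly} gives $Q^Mf\le CM^p\le CM^pW_{n+M}$. This proves \eqref{local}.

Taking $n=0$, $M=N$ and $f=Z_0$ in \eqref{cyc}, we also get
\begin{equation}\label{I}
Q^NZ_0(x)\le NI\quad\text{if }I<1 .
\end{equation}
In particular, we may assume $I>0$.

\emph{Step 2: visits ahead of the front.} Let $\nu(y)=\inf\{n:Z_n(y)=1\}$. The sequence $Z_n$ is nondecreasing, so $\{Z_n<1\}=\{\nu>n\}$. For $h\ge1$ put
\[
g_h=I^{-1}\sum_{n=0}^N\Gamma_n[Z_n\1_{\{\nu=n+h\}}]\le N+1 .
\]
Let $L=(h+1)(h+2)$, $L\le n\le N-L$ and $B=\{\nu=n+h\}$. By \eqref{Z1} and Lemma \ref{l:conv}(c), applied with $h+1$,
\[
Z_n^2\le(Q^LZ_{n-L})^2\le C\,Q^{L-h-1}Z_{n-L}\cdot Q^{L+h+2}Z_{n-L}.
\]
On $B$, the first factor is at most $CL^pZ_{n-h-1}$ by \eqref{poly}. The second is at most $CQ^{L+h-1}Z_{n-L}+1\le CL^p$, by Lemma \ref{l:conv}(a), \eqref{poly} and $Z_{n+h-1}<1$. Thus
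\[
Z_n\1_B\le CL^p\sqrt{\1_B\cdot f},\qquad f:=Z_{n-h-1}\1_B .
\]
We now use $\Gamma_n\le\Gamma_{n+L}Q^L$, Lemma \ref{l:conv}(c) and the Cauchy--Schwarz inequality:
\[
\Gamma_n[Z_n\1_B]\le CL^p\bigl(\Gamma_{n+L}Q^{L-h}\1_B\bigr)^{1/2}\bigl(\Gamma_{n+L}Q^{L+h+1}f\bigr)^{1/2}.
\]
Apply \eqref{local} to the first factor at time $n+h$, noting that $\1_B\le Z_{n+h}$ and $\Gamma_{n+h}\1_B=0$. Apply it to the second factor at time $n-h-1$. With $\mathcal H_n=\sum_{i=n-L}^{n+L-1}H_i$ we obtain
\[
\Gamma_n[Z_n\1_B]\le CL^{2p}\,\mathcal H_n^{1/2}\bigl(\Gamma_{n-h-1}f+\mathcal H_n\bigr)^{1/2}.
\]
Here $\sum_n\mathcal H_n\le2LI$, and $\sum_n\Gamma_{n-h-1}f\le g_{2h+1}I$ because $\nu=(n-h-1)+(2h+1)$ on $B$. By \eqref{tele}, the values of $n$ outside $[L,N-L]$ contribute at most $2L$ to $g_h$. Summing over $n$ by Cauchy--Schwarz, we get, with $p'=4p+2$,
\[
1+g_h\le Ch^{p'}(1+g_{2h+1})^{1/2}.
\]
Iterate this along $h_i=2^i(h+1)-1$. Since $g_{h_i}\le N+1$,
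\[
\log(1+g_h)\le\sum_{i\ge0}2^{-i}\log(Ch_i^{p'}).
\]
Hence $g_h\le Ch^{2p'}$, with $C$ independent of $N$. By \eqref{Z2}, $Z_n\le C2^{-h/2}$ on $\{\nu=n+h\}$, and $Z_n=0$ on $\{\nu=\infty\}$. Therefore
\begin{equation}\label{green}
\sum_{n=0}^N\Gamma_n[Z_n^{3/2}]\le CI\sum_{h\ge1}2^{-h/4}g_h\le CI .
\end{equation}

\emph{Step 3: the loss.} For $v\in E_\theta$ and $s\le\tau$, conditions (L), \eqref{sand} and Jensen's inequality give
\[
S_sv\cdot GS_sv\le lP_sv\,(P_sv+a*P_sv)\le C\bigl(P_s[v^2]+a*P_s[v^2]\bigr).
\]
By Duhamel's formula, $Qv-S_\tau v\le C(Q[v^2]+a*Q[v^2])\le CQ^2[v^2]$. So
\[
e_n\le C\eta\,\Gamma_{n+1}Q^2[Z_n^2].
\]
Let $n\ge2$. By Lemma \ref{l:conv}(b) and \eqref{Z1},
\[
Z_n\le\min\{1,Q^2Z_{n-2}\}\le C\min\{1,QZ_{n-2}\}^{3/4}\le CZ_{n-1}^{3/4}.
\]
Thus \eqref{local} with $M=2$ and $f=Z_{n-1}^{3/2}$ yields
\[
e_n\le C\eta\bigl(\Gamma_{n-1}[Z_{n-1}^{3/2}]+H_{n-1}+H_n\bigr).
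\]
For $n=0,1$, \eqref{sand} and \eqref{tele} give $e_n\le C\eta\,\Gamma_{n+1}QZ_n\le C\eta I$. Together with \eqref{green}, this proves $\sum e_n\le C\eta I$.

Now fix $\eta$ with $C\eta\le1/2$. Then $I\le2Z_N(x)<1$ by \eqref{tele}, and \eqref{I} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}, item 3 and \eqref{point}]
Choose $k$ with $P_s\chi\ge\chi$ for $s\ge k$. Given $t\ge1$, take $N$ with $t+k\le N\tau<t+k+\tau$. Then $Q^NZ_0\ge c\bar w(\cdot,t)$ and $N\le Ct$, so
\[
Z_N\ge c\min\{1,\bar w(\cdot,t)/t\}.
\]
Since $S_sv\ge e^{-\ka s}v$, \eqref{Z1} gives \eqref{point} with $t_0=k+\tau+1$. For $t=T_+(x)$ we get $Z_{N+1}\ge c$ on $B_1(x)$ by \eqref{Z2}, and \eqref{hair} applies.
\end{proof}

\subsection{Proof of the convergence to the profile}

In this subsection the hypotheses of Theorem \ref{t:prof} hold, and constants may depend on $u_0$. Fix $x_0$ with $u_0(x_0)>0$.

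\subsubsection{Preliminaries}

By \eqref{smooth} and \eqref{grow}, $w(\cdot,s)$ and $P_s\chi$ tend to infinity locally uniformly. As $u_0$ has compact support, it follows that
\begin{equation}\label{wgrow}
w(\cdot,t+s)\ge ce^{cs}w(\cdot,t),\qquad\bar w(\cdot,t+C)\ge w(\cdot,t),\qquad s,t\ge0 .
\end{equation}
Let $D(y)$ be the least $s\ge0$ such that $w(\cdot,s')\ge u_0(\cdot-y)$ for all $s'\ge s$. Then $D$ is subadditive, and
\begin{equation}\label{D}
w(x+y,t+s)\ge w(x,t)\quad\text{for }s\ge D(y).
\end{equation}
By (H1), $w(\cdot,1)\ge ca*u_0\ge ca(y)u_0(\cdot-y)$, so \eqref{wgrow} gives $D\le Cq$. Also by (H1), $q(y)\to\infty$ and $q(y)=o(|y|)$ as $|y|\to\infty$. In particular, $D(y)\le\eps|y|+C_\eps$ for every $\eps>0$.

Given $(x,t)$, let $\PP$ be the probability under which $(N,Y_1,\dots,Y_N)$ has the density
\[
\frac{e^{-mt}}{w(x,t)}\,\frac{(\ka t)^N}{N!}\,a(Y_1)\cdots a(Y_N)\,u_0(x-Y_1-\dots-Y_N).
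\]
Attach to the jumps $Y_i$ independent times $t_i$, uniform on $[0,t]$, and put $X_r=x-\sum_{t_i>r}Y_i$. Then $X_0\in\operatorname{supp}u_0$ and $X_t=x$. The function $V=Gu$ is bounded and continuous, and the Feynman--Kac formula reads
\begin{equation}\label{FK}
u(x,t)=w(x,t)\,\E e^{-\Psi(t)},\qquad\Psi(s)=\int_0^sV(X_r,r)\,dr .
\end{equation}
We write $\PP^0$ for the law of the free walk, with jump rate $\ka$, jump density $a$ and initial density $u_0/\|u_0\|_{L^1}$. Integrating \eqref{FK} in $x$ gives
\begin{equation}\label{mass}
\E^0e^{-\Psi(s)}=e^{-\beta s}\|u(\cdot,s)\|_{L^1}/\|u_0\|_{L^1}.
\end{equation}

Fix $\delta\in(0,1/10]$. Call a jump $Y_i$ \emph{big} if $q(Y_i)\ge t^\delta$, and \emph{small} otherwise. The next estimates hold for large $t$, uniformly in the zone
\[
\mathcal Z=\{(x,t):e^{-t}\le w(x,t)\le t^3\}.
\]

\begin{lemma}\label{l:jump}
There is an event $\Omega$, determined by $(Y_i)$, with $\PP(\Omega)=1-O(t^{-2})$, on which the following hold.
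\begin{itemize}
\item[(a)] $N\le Ct$. There is exactly one big jump $Y^*$, and $q(Y^*)\ge ct$.
\item[(b)] To each interval $J\subset[0,t]$ one can assign a random variable $\Xi(J)$, increasing in $J$ and determined by the small jumps and their times, such that $D(y)\le\Xi(J)+C$ for every sum $y$ of small jumps with times in $J$. If $s\ge1$ and $|J|\le s$, then
\[
\PP\bigl(\Xi(J)>s/8\mid(Y_i)\bigr)\le Cs^{-2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
In $\mathcal Z$ we have $\E2^N=e^{mt}w(x,2t)/w(x,t)\le e^{Ct}$. Hence $\PP(N>Ct)\le e^{-t}$. For $1\le j\le t$, Jensen's inequality gives $\E N^j\le(Ct)^j\,\E2^{jN/t}\le(Ct)^j$. Write $(n)_j=n(n-1)\cdots(n-j+1)$. Since $\E(N)_j=(\ka t)^j(a^{*j}*w)/w$, we get $a^{*j}*w\le C^jw$ at $(x,t)$.

Let $N_r$ count the jumps with $q(Y_i)\ge r$. By (H2),
\begin{equation}\label{fact}
\E(N_r)_{2j}=(\ka t)^{2j}\,\frac{(a_r*a_r)^{*j}*w}{w}\le(C_kt^2r^{-k})^j,\qquad1\le j\le t .
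\end{equation}
With $j=1$ and $k$ large, this shows that two big jumps occur with probability $O(t^{-2})$. For dyadic $r\in[r_0,t^\delta]$ take $k=11$ and $j=\lceil tr^{-5}\rceil\ge\sqrt t$. If $r_0$ is large, then
\[
\PP(N_r\ge2j)\le(Ct^2r^{-11})^j/(2j)!\le(C/r)^j\le2^{-\sqrt t}.
\]
Let $\Omega$ be the complement of all these exceptional events. On $\Omega$ the small jumps satisfy $\sum q(Y_i)^4\le Ct$.

Put $\xi(y)=\eps|y|$ if $q(y)<M$, and $\xi(y)=Cq(y)\ge D(y)$ otherwise. Choosing $M$ large and then $\eps$ small, we get $\sum\xi(Y_i)\le t/16$ and $\sum(\xi(Y_i)^2+\xi(Y_i)^4)\le Ct$, the sums being over small jumps. Let $\Xi(J)$ be the sum of $\xi(Y_i)$ over the small jumps with $t_i\in J$. The bound on $D$ in (b) follows from subadditivity. Given $(Y_i)$, the variable $\Xi(J)$ is a sum of independent terms, with mean at most $s/16$ and fourth central moment at most $Cs^2$. This proves (b).

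Finally, if there were no jump with $q\ge ct$, where $c$ is small, then $D(x-x_0)\le t/16+Cct+C\le t/2$. By \eqref{D} and \eqref{wgrow}, $w(x,t)\ge w(x_0,t/2)>t^3$, which is impossible in $\mathcal Z$.
\end{proof}

On $\Omega$, let $\sigma$ be the time of the big jump. Given $(Y_i)$, it is uniform on $[0,t]$ and independent of the other times.

\begin{lemma}\label{l:up}
For $s_0\ge1$, $\ t\,\E[e^{-\Psi(\sigma)};\,\sigma>s_0,\,\Omega]\le C/s_0$. Consequently,
\begin{equation}\label{upper}
u(y,r)\le Cw(y,r)/r+e^{-r}\quad\text{for all }y\in\X,\ r\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\sigma=s$ is large and $\Xi([0,s])\le s/8$. For $r<s$ we have $D(X_r-x_0)\le s/8+C$, so $T_-(X_r)\le s/8+C$ by \eqref{wgrow} and \eqref{D}. Let $r\in[s/2,s)$. By item 2 of Theorem \ref{t:main}, $u(\cdot,r)$ is close to $\theta$ on a large ball around $X_r$. By (L), $V(X_r,r)\ge\beta/2$. Hence
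\[
\E[e^{-\Psi(\sigma)}\mid(Y_i),\,\sigma=s]\le Cs^{-2}+e^{-\beta s/4},
\]
and we integrate over $s$. By \eqref{FK} we obtain $u\le Cw/t$ in $\mathcal Z$. Outside $\mathcal Z$, and for bounded times, \eqref{upper} follows from $u\le\min\{\theta,w\}$.
\end{proof}

Let $p_t=e^{-mt}\sum_{k\ge1}(\ka t)^ka^{*k}/k!$ be the absolutely continuous part of the kernel of $P_t$.

\begin{lemma}\label{l:flat}
Let $t\to\infty$ and $w(x,t)/t\to z\in(0,\infty)$. For fixed $v\in\X$ and $s\in\mathbb R$,
\[
w(x-v,t+s)\sim e^{\beta s}w(x,t),\qquad\|u_0\|_{L^1}\,p_{t+s}(x-v)\ge(1-o(1))\,e^{\beta s}w(x,t).
\]
\end{lemma}

\begin{proof}
Let $P_t^\circ$ be given by the series \eqref{lin} with $a-a_{t^\delta}$ in place of $a$. In $\mathcal Z$, Lemma \ref{l:jump}(a) and (H1) give, locally uniformly in $v$,
\begin{align*}
(1-o(1))\,w(x,t)&\le\ka t\,P_t^\circ[a_{ct}*u_0](x)\\
&\le(1+o(1))\|u_0\|_{L^1}\,\ka t\,P_t^\circ a_{t^\delta}(x-v)\le(1+o(1))\|u_0\|_{L^1}\,p_t(x-v).
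\end{align*}
Convolving with $u_0$, we get $w(x-v,t)\ge(1-o(1))w(x,t)$.

Suppose now that $1\le w(x,t)\le t^2$. By \eqref{D} and Lemma \ref{l:conv}(a), $w(x-v,t)\le Cw(x,t)$, so $(x-v,t)\in\mathcal Z$. Exchanging the two points gives $w(x-v,t)\sim w(x,t)$, locally uniformly in $v$. Next, by \eqref{fact},
\[
\ka t\,(a_r*w)/w=\E N_r\le1+(\E(N_r)_2)^{1/2}\le1+Ct/r .
\]
Since $a-a_r$ has bounded support, letting $t\to\infty$ and then $r\to\infty$ shows that $(a*w)/w\to1$. That is, $\partial_t\log w\to\beta$ uniformly in $\{1\le w\le t^2\}$. Both assertions follow.
\end{proof}

\subsubsection{The solution just ahead of the front}

\begin{proposition}\label{p:ahead}
We have $C_*<\infty$. There is a function $\eps(z)$, tending to $0$ as $z\to0$, such that
\[
\limsup\Bigl|\frac{t\,u(x,t)}{w(x,t)}-C_*\Bigr|\le\eps(z)\quad\text{whenever }t\to\infty,\ \frac{w(x,t)}t\to z\in(0,\infty).
\]
\end{proposition}

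\begin{proof}
Fix $s_0\ge1$. By Lemma \ref{l:up}, the events $\Omega^c$ and $\Omega\cap\{\sigma>s_0\}$ contribute at most $C/s_0+o(1)$ to $tu/w=t\,\E e^{-\Psi(t)}$.

\emph{Before the jump.} The $\PP$-law of $X|_{[0,s_0]}$ dominates the measure whose density with respect to $\PP^0$ is
\[
\|u_0\|_{L^1}\,e^{\beta s_0}p_{t-s_0}(x-X_{s_0})/w(x,t).
\]
By Lemma \ref{l:flat}, the lower limit of this density is at least $1$. Hence the law converges to $\PP^0$ in total variation. The same is true for the path with the big jump deleted, since $\PP(\sigma\le s_0)\to0$. On $\Omega$ that path is independent of $\sigma$. By \eqref{mass},
\begin{equation}\label{before}
t\,\E[e^{-\Psi(\sigma)};\,\sigma\le s_0,\,\Omega]\to\frac1{\|u_0\|_{L^1}}\int_0^{s_0}e^{-\beta s}\|u(\cdot,s)\|_{L^1}\,ds .
\end{equation}
By Lemma \ref{l:up} the left side is bounded uniformly in $s_0$, so $C_*<\infty$.

\emph{After the jump.} Apply Lemma \ref{l:jump}(b) to the intervals $(t-2^is_0,t]\cap[0,t]$, $i\ge0$. Outside an event of conditional probability at most $Cs_0^{-2}$, independent of $\sigma$,
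\[
D(x-X_r)\le(t-r)/4+s_0+C\quad\text{for all }r\in[\sigma,t].
\]
The exceptional event contributes at most $C/s_0$ to the left side of \eqref{before}. Off this event, \eqref{D}, \eqref{wgrow} and Lemma \ref{l:conv}(a) give
\[
w(X_r,r+1)\le Ce^{-c(t-r)}w(x,t+s_0+C)\le C(s_0)\,e^{-c(t-r)}zt .
\]
By (L), \eqref{sand} and \eqref{smooth}, $V(\cdot,r)\le Cu(\cdot,r+1)$. Using $u\le w$ for $r\le t/2$ and \eqref{upper} for $r>t/2$, we get
\[
\Psi(t)-\Psi(\sigma)\le C(s_0)z+o(1).
\]

Altogether, the upper limit in the statement is at most $C/s_0+C(s_0)z$ plus the tail beyond $s_0$ of the integral defining $C_*$. Let $\eps(z)$ be the infimum of this bound over $s_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:prof}]
It suffices to consider sequences with $t\to\infty$ and $w(x,t)/t\to z\in[0,\infty]$. If $z=0$, then $u(x,t)\to0$ by \eqref{upper}. If $z=\infty$, Lemma \ref{l:conv}(a) gives $w(x,t-s)/t\to\infty$ for each fixed $s$. By \eqref{wgrow}, $t-T_+(x)\to\infty$, and $u(x,t)\to\theta$ by item 3 of Theorem \ref{t:main}.

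Let $0<z<\infty$ and $\eps\in(0,1)$. Recall that $\Phi(z')\sim z'$ at $0$. By Lemma \ref{l:flat} and Proposition \ref{p:ahead}, we can fix $s$ so large that, for every $v$, all limit points of $u(x+v,t-s)$ lie between the constants
\[
\phi_\pm=\Phi\bigl((1\pm\eps)C_*ze^{-\beta s}\bigr).
\]
By (L) and Gronwall's lemma, $|S_sf-S_sg|\le e^{Cs(1+a*)}|f-g|$. So $S_s$ is continuous under bounded pointwise convergence of uniformly continuous data. Apply this to $\min\{u(x+\cdot,t-s),\phi_-\}$ and to $\max\{u(x+\cdot,t-s),\phi_+\}$. By comparison, all limit points of $u(x,t)$ lie between $S_s\phi_\pm=\Phi((1\pm\eps)C_*z)$. Let $\eps\to0$.
\end{proof}

\appendix
\section{Appendix}

The following criterion is an adaptation of Pitman's test for subexponentiality; see \cite{FKZ}.

\begin{lemma}\label{l:ker}
Suppose that $ce^{-\phi(|x|)}\le a(x)\le Ce^{-\phi(|x|)}$, where $\phi\in C^1[0,\infty)$ is increasing and concave. If
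\[
\int_0^\infty|\phi(s)|^ke^{s\phi'(s)-\phi(s)}s^{d-1}\,ds<\infty\quad\text{for all }k\ge0,
\]
then (H2) holds.
\end{lemma}

\begin{proof}
If $|y|\le|x-y|$, concavity gives $\phi(|x|)\le\phi(|x-y|)+|y|\phi'(|y|)$. By symmetry,
\[
(a_r*a_r)(x)\le Ca(x)\int_{\{q\ge r\}}e^{|y|\phi'(|y|)-\phi(|y|)}\,dy .
\]
Since $|q(y)-\phi(|y|)|\le C$, Markov's inequality gives (H2).
\end{proof}

Concavity for large $s$ is enough, as $\phi$ may be changed on a bounded interval. For the four kernels \eqref{list}, the difference $\phi-s\phi'$ is asymptotic to
\[
(d+\alpha)\log s,\qquad(\log s)^{1+\alpha},\qquad(1-\gamma)s^\gamma,\qquad\alpha s/(\log s)^{1+\alpha},
\]
respectively. So the lemma applies, and (H1) holds because $\phi'\to0$. A positive continuous angular factor affects neither condition.

\begin{proof}[Proof of Corollary \ref{c:ex}]
On the level set, $C_*w(x,t)/t\to\Phi^{-1}(\lambda)$. Let $\mathcal E$ be the event that the free walk makes at most $Ct$ jumps by time $t$, all of them small; here $C>\ka$ is large. In both cases $\PP^0(\mathcal E)\to1$.

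In case 1, $|X_t|\le\exp(Ct^\delta)$ on $\mathcal E$, while $|x|\ge e^{ct}$ by Lemma \ref{l:jump}(a). In case 2, small jumps have length at most $b=t^{\delta/\gamma}$, so $|X_t|\le Ctb$ on $\mathcal E$, while $|x|\ge ct^{1/\gamma}$ for small $\delta$. In both cases $|X_t|=o(|x|)$ and $x-X_t$ is a big jump on $\mathcal E$. Separating the big jump in Lemma \ref{l:jump}(a), we therefore obtain
\begin{equation}\label{sep}
C_*w(x,t)/t\sim Ke^{\beta t}\,\E^0[a(x-X_t);\mathcal E].
\end{equation}
In case 1, $a(x-X_t)\sim a(x)$ uniformly on $\mathcal E$, and the claim follows.

In case 2, \eqref{sep} gives $|x|^\gamma\sim\beta t$. Put $\zeta=\gamma|x|^{\gamma-2}x$, and take $\delta$ so small that $b|\zeta|\to0$. On $\mathcal E$,
\[
a(x-X_t)=a(x)\exp\bigl(\zeta\cdot X_t+O(|\zeta|^2|X_t|^2/t)\bigr).
\]
Restrict $\PP^0$ to paths with only small jumps and tilt it by $e^{\zeta\cdot X_t}$. As $a$ is radial, the normalizing factor is
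\[
\exp\bigl((\tfrac12\ka m_2+o(1))\,t|\zeta|^2+o(1)\bigr).
\]
Under the tilted law, $\mathcal E$ has probability tending to $1$, and $X_t$ has mean $O(1+t|\zeta|)$ and variance $O(t)$. By Bernstein's inequality, $X_t$ deviates from its mean by more than $y$ with probability at most $C\exp(-cy^2/(tb^2))$, for $y\le Ctb$. Since $b|\zeta|\to0$, the quadratic term changes the expectation by a factor $\exp(o(1+t|\zeta|^2))$. It remains to insert $t|\zeta|^2\sim\gamma^2|x|^{3\gamma-2}/\beta$ into \eqref{sep}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:counter}]
Let $g_s$ be the centred Gaussian density with covariance $s\,\mathrm{Id}$. Choose $R_j\ge j$ so large that $\omega(t)\ge3^j$ for $t\ge(\log R_j)/(2\beta)$, and put
\[
a=\sum_{j\ge1}2^{-j}g_{R_j^2}.
\]
Then $P_tg_s=e^{\beta t}\,\E g_{s+\Sigma_t}$, where $\Sigma_t\ge0$ is a compound Poisson variable. Below, the constants do not depend on $j$, and $j$ is large.

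By \eqref{sand} and \eqref{smooth}, $u(\cdot,1)\ge v:=c2^{-j}g_{R_j^2/2}$. Put $M(t)=\|P_tv\|=P_tv(0)$. Since $P_tv$ is a mixture of centred Gaussians with variances at least $R_j^2/2$, we have $P_tv\ge cM(t)$ on $B_{R_j+1}$. By \eqref{grow}, $M(t+s)\ge ce^{cs}M(t)$, and hence $\int_0^tM\le CM(t)$.

Let $s_j$ be the first time at which $M=1$. Since $M(t)\le Ce^{\beta t}R_j^{-d}$, we have $s_j\ge(\log R_j)/(2\beta)$. By \eqref{sand}, $u(\cdot,1+s_j)\ge c$ on $B_{R_j+1}$. Take $|x_j|=R_j$. By \eqref{hair}, $u(x_j,t_j)\ge\theta/2$ for $t_j=s_j+C$.

On the other hand, $u_0\le Cg_1$, and $g_{1+\Sigma}(x_j)\le Cg_{R_j^2/2+\Sigma}(0)$ for all $\Sigma\ge0$. Therefore
\[
w(x_j,t_j)\le C2^jM(t_j)\le C2^j\le\omega(t_j).\qedhere
\]
\end{proof}

\end{document}
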